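\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mco}{\mathcal O}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mbc}{\mathbb C}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbs}{\mathbb S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Black hole mass and monodromy]{Recovery of black hole mass from the monodromy of a quasinormal mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Uhlmann and Wang that one quasinormal mode determines the mass of a de Sitter--Schwarzschild black hole locally, with H\"older stability. The proof applies to every nonzero mode.
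\end{abstract}

\maketitle

\section{Introduction}
A perturbed black hole rings at complex frequencies known as quasinormal modes. Reading off its parameters from these frequencies is an old proposal in physics, see Detweiler \cite{Det}, Echeverria \cite{Ech} and the survey \cite{BCS}. Uhlmann and Wang \cite{UW} put it on a rigorous footing for de Sitter--Schwarzschild black holes, by showing that one mode determines the mass locally. More recently, Li \cite{Li} studied slowly rotating black holes using modes of high frequency. The purpose of this note is to derive the theorem of \cite{UW} from basic facts about linear ordinary differential equations.

Fix the cosmological constant $\La>0$, and put $m_*=1/(3\sqrt\La)$ and $\mco=(0,m_*)$. For a mass $m\in\mco$, the function
\[
\alpha^2=1-\frac{2m}{r}-\frac{\La r^2}{3}
\]
has two positive zeros $r_-<r_+$, the horizons. The spacetime is $\mbr_t\times X$, where $X=(r_-,r_+)\times\mbs^2$, with the metric $\alpha^2dt^2-\alpha^{-2}dr^2-r^2dw^2$. Its wave equation leads to the operator
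\begin{equation}\label{eq-lap}
\Delta_X=-\alpha^2r^{-2}\partial_r\,r^2\alpha^2\,\partial_r+\alpha^2r^{-2}\Delta_{\mbs^2},
\end{equation}
where $\Delta_{\mbs^2}\geq0$ is the Laplacian of the round metric $dw^2$. This operator is non-negative and essentially self-adjoint on $L^2(X;\alpha^{-2}r^2drdw)$. By S\'a Barreto and Zworski \cite[Proposition 2.1]{SaZw}, the resolvent
\[
R_X(\la)=(\Delta_X-\la^2)^{-1}:C_0^\infty(X)\to C^\infty(X),\qquad \im\la>0,
\]
extends meromorphically to $\la\in\mbc$. The quasinormal modes, or resonances, are by definition its poles, and $\mcr(m)$ denotes the set of them. We prove the following.

\begin{theorem}\label{thm-main}
Let $m_0\in\mco$ and $\la_0\in\mcr(m_0)\setminus\{0\}$. There are $\delta,C>0$ and an integer $N\geq1$ such that, for every $m\in\mco$ with $|m-m_0|<\delta$ and every $\la\in\mcr(m)$,
\begin{equation}\label{eq-holder}
|m-m_0|\leq C|\la-\la_0|^{1/N}.
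\end{equation}
In particular, if $|m-m_0|<\delta$ and $\la_0\in\mcr(m)$, then $m=m_0$.
\end{theorem}

This contains \cite[Theorem 1.1]{UW}, which has two more hypotheses: that $\la_0\notin i(-\infty,0]$, and that $\la_0$ is not \emph{trivial}, meaning a resonance for all $m\in\mco$. The problem of finding all trivial resonances is raised in \cite{UW}, with numerical evidence from Hintz and Xie \cite{HiXi}. Since $0$ is known to be trivial \cite{MSV}, Theorem \ref{thm-main} settles it: $0$ is the only one.

From \cite{UW} we keep the plan of placing the resonances in the zero set of a function analytic in $(\la,m)$. There the function is a Fredholm determinant, built from a Mazzeo--Melrose parametrix \cite{MaMe} whose dependence on $m$ has to be followed. Here it is a finite product of functions of the form
\begin{equation}\label{eq-intro}
\tr M_\ell(\la,m)-2\cosh(\la T(m)),
\end{equation}
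where $T$ is explicit and $M_\ell$ is the $2\times2$ monodromy matrix of the radial equation with angular momentum $\ell$, along one fixed ellipse around both horizons. The equation is regular on the ellipse, so analyticity is immediate. One integration by parts on the ellipse bounds $\ell$. Finally, \eqref{eq-intro} cannot vanish for all $m$ when $\la\neq0$, because only its first term has a finite limit as the horizons merge. The continuation of $R_X$ is used only for each fixed $m$, where it is needed to define $\mcr(m)$. Unlike the method of \cite{UW}, ours relies on spherical symmetry and on the analyticity of the metric.

Monodromy is a familiar tool in the physics literature on quasinormal modes, see Motl and Neitzke \cite{MoNe}, Nat\'ario and Schiappa \cite{NaSc}, and Castro, Lapan, Maloney and Rodriguez \cite{CLMR}. The vanishing of \eqref{eq-intro} at a mode is a form of the quantization condition for the composite monodromy in Carneiro da Cunha and Novaes \cite{CN}. Novaes, Marinho, Lencs\'es and Casals \cite{NMLC} used that condition to expand the modes as the horizons merge. We prove it below from the definition of $\mcr(m)$. Large angular momenta were treated by Dyatlov \cite{Dya}, also for rotating black holes, by combining analyticity in the radial variable with semiclassical analysis and an integration by parts. What we add is the estimate on the ellipse and the application of the monodromy condition to the inverse problem.

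Section \ref{sec-examp} illustrates the idea on a solvable model and is not used later. In Section \ref{sec-radial} we find the monodromy of a resonant state. The ellipse is chosen in Section \ref{sec-contour}, and Theorem \ref{thm-main} is proved in Section \ref{sec-proof}.

\section{An example: the P\"oschl--Teller barrier}\label{sec-examp}
Let $b>0$ be known and $\kappa>0$ unknown, and consider
\[
u''(x)+\la^2u(x)=\frac{(b^2+\frac14)\kappa^2}{\cosh^2(\kappa x)}\,u(x),\qquad x\in\mbr.
\]
In the variable $s=\tanh(\kappa x)$ this reads
\[
((1-s^2)u')'+\frac{\la^2}{\kappa^2(1-s^2)}u=(b^2+\tfrac14)u.
\]
A resonant state is a nonzero solution equal to $(1-s^2)^{-i\la/(2\kappa)}$ times a function holomorphic at $s=\pm1$. Continuing it once around a large circle therefore multiplies it by $e^{2\pi\la/\kappa}$. On the other hand, there is a basis of solutions behaving like $s^{-1/2\pm ib}$ at infinity, so the only possible multipliers are $-e^{\pm2\pi b}$. Comparing absolute values gives $\kappa=|\re\la|/b$, whichever resonance $\la$ was observed. This agrees with the explicit values $\la=\kappa(\pm b-i(n+\frac12))$, $n=0,1,\dots$, see \cite{FeMa}.

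\section{The radial equation and its monodromy}\label{sec-radial}
For $0<m\leq m_*$ write
\begin{equation}\label{eq-P}
P_m(r)=r^2\alpha^2=(r-r_-)(r_+-r)q_m(r),\qquad q_m(r)=\frac{\La}{3}r(r+r_-+r_+),
\end{equation}
with $r_-=r_+=\La^{-1/2}$ when $m=m_*$. The only zeros of $P_m$ in the half plane $H=\{\re r>0\}$ are $r_\pm$. Since $\alpha^2$ is decreasing in $m$, the interval $[r_-,r_+]$ shrinks as $m$ increases, and it tends to the point $\La^{-1/2}$ as $m\to m_*$. For $m\in\mco$ set
\[
\kappa_\pm=\frac{|P_m'(r_\pm)|}{2r_\pm^2}=\frac{(r_+-r_-)q_m(r_\pm)}{2r_\pm^2},\qquad
T(m)=\frac{\pi}{\kappa_-}+\frac{\pi}{\kappa_+}.
\]
The zeros $r_\pm$ are simple for $m\in\mco$, so $T$ is real analytic there. Moreover,
\begin{equation}\label{eq-T}
T(m)\to+\infty\quad\text{as } m\to m_*.
\end{equation}

On spherical harmonics of degree $\ell$, the equation $(\Delta_X-\la^2)u=0$ becomes
\begin{equation}\label{eq-rad}
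(P_mu')'+\frac{\la^2r^4}{P_m}u=\ell(\ell+1)u.
\end{equation}
Equivalently, the column vector $U=(u,P_mu')$ solves
\[
U'=\begin{pmatrix}0&1/P_m\\ \ell(\ell+1)-\la^2r^4/P_m&0\end{pmatrix}U.
\]
Analytic continuation along a loop that avoids the zeros of $P_m$ acts on the value of $U$ at the base point by a $2\times2$ matrix, the monodromy matrix. We use two textbook facts, see \cite[Chapters 1, 3 and 4]{CoLe}.

\begin{itemize}
\item[(A)] The monodromy matrix of a fixed loop is holomorphic in $(\la,m)\in\mbc^2$ as long as $P_m$ has no zero on the loop. Its determinant is $1$, because the system is trace free.
\item[(B)] For $m\in\mco$, the horizon $r_\pm$ is a regular singular point of \eqref{eq-rad}, with exponents $\nu_\pm$ and $-\nu_\pm$, where $\nu_\pm=-i\la/(2\kappa_\pm)$. If $2\nu_\pm\notin\mathbb Z$, then the solutions on $(r_-,r_+)$ near $r_\pm$ are spanned by $|r-r_\pm|^{\nu_\pm}h_1$ and $|r-r_\pm|^{-\nu_\pm}h_2$, with $h_1,h_2$ holomorphic and nonzero at $r_\pm$.
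\end{itemize}

\begin{prop}\label{prop-mono}
Let $m\in\mco$ and $\la\in\mcr(m)$. For some integer $\ell\geq0$, equation \eqref{eq-rad} has a nonzero solution of the form
\[
u=(r-r_-)^{\nu_-}(r_+-r)^{\nu_+}v,
\]
where $v$ is holomorphic and single valued on $H\setminus\{r_-,r_+\}$.
\end{prop}

\begin{proof}
Choose $f\in C_0^\infty(X)$ such that $R_X(\zeta)f$ has a pole at $\zeta=\la$. Its leading Laurent coefficient has a nonzero component along some spherical harmonic $Y$, say of degree $\ell$. Hence
\[
u_\zeta(r)=\int_{\mbs^2}(R_X(\zeta)f)(r,w)\overline{Y(w)}\,dw
\]
is meromorphic in $\zeta\in\mbc$ with values in $C^\infty(r_-,r_+)$, and has a pole of some order $k\geq1$ at $\la$. The identity $(\Delta_X-\zeta^2)R_X(\zeta)f=f$ gives
\begin{equation}\label{eq-inhom}
(P_mu_\zeta')'+\frac{\zeta^2r^4}{P_m}u_\zeta-\ell(\ell+1)u_\zeta=g,
\end{equation}
with $g\in C_0^\infty(r_-,r_+)$ independent of $\zeta$. Take $s_\pm\in(r_-,r_+)$ so close to $r_\pm$ that $g=0$ outside $(s_-,s_+)$, and that the circles through $s_\pm$ centered at $r_\pm$ bound disjoint closed discs in $H$. Let $M_\pm(\zeta)$ be the monodromy matrices of these circles for \eqref{eq-rad} at frequency $\zeta$, taken counterclockwise from $s_\pm$. They are entire in $\zeta$ by (A).

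Suppose first that $\re\zeta>0$ and $\im\zeta>0$. Then $u_\zeta$ is square integrable for the measure $r^4P_m^{-1}dr$, which is comparable to $|r-r_\pm|^{-1}dr$ near $r_\pm$. The exponent $-i\zeta/(2\kappa_\pm)$ is not real and has positive real part. So (B) applies, and of its two solutions only the first is square integrable. Thus $u_\zeta$ is a multiple of that solution between $r_\pm$ and $s_\pm$, and $U_\zeta=(u_\zeta,P_mu_\zeta')$ satisfies
\begin{equation}\label{eq-local}
M_\pm(\zeta)U_\zeta(s_\pm)=e^{\pi\zeta/\kappa_\pm}U_\zeta(s_\pm).
\end{equation}
Both sides are meromorphic on $\mbc$, so \eqref{eq-local} holds identically in $\zeta$.

Now multiply \eqref{eq-inhom} and \eqref{eq-local} by $(\zeta-\la)^k$ and let $\zeta\to\la$. We find that $u=\lim(\zeta-\la)^ku_\zeta$ is a nonzero solution of \eqref{eq-rad}, and that continuation around the circle at $r_\pm$ multiplies it by $e^{\pi\la/\kappa_\pm}=e^{2\pi i\nu_\pm}$. The function $v=(r-r_-)^{-\nu_-}(r_+-r)^{-\nu_+}u$ continues along every path in $H\setminus\{r_-,r_+\}$ and is unchanged by both circles. The circles, joined by the segment $[s_-,s_+]$, generate the fundamental group of this domain. Hence $v$ is single valued.
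\end{proof}

\section{The contour construction}\label{sec-contour}
Fix $m_0\in\mco$. With $r_\pm=r_\pm(m_0)$ and $\epsilon>0$, put
\[
\gamma(\theta)=\frac{r_++r_-}{2}+\frac{r_+-r_-}{2}\cos(\theta-i\epsilon),\qquad\theta\in\mbr.
\]
This is an ellipse with foci $r_\pm$, traversed counterclockwise with period $2\pi$. Writing a dot for $d/d\theta$, we have $\dot\gamma^2=(\gamma-r_-)(r_+-\gamma)\neq0$. By \eqref{eq-P},
\[
\frac{\dot\gamma^2}{P_{m_0}(\gamma)}=\frac{1}{q_{m_0}(\gamma)}.
\]
As $\epsilon\to0$ the ellipse collapses onto $[r_-,r_+]$, where $q_{m_0}>0$. We may therefore fix $\epsilon$ so that $\gamma$ lies in $H$ and $\re q_{m_0}(\gamma)>0$. By continuity there are $c>0$ and a closed interval $I=[m_0-\delta_0,m_0+\delta_0]\subset\mco$, $\delta_0>0$, such that for $m\in I$ the ellipse surrounds $[r_-(m),r_+(m)]$ and
\begin{equation}\label{eq-pos}
\re\frac{\dot\gamma^2}{P_m(\gamma)}\geq c.
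\end{equation}
Since the intervals $[r_-(m),r_+(m)]$ shrink as $m$ increases, $P_m$ has no zero on $\gamma$ for any $m\in[m_0-\delta_0,m_*]$, \emph{including} $m=m_*$. Let $M_\ell(\la,m)$ be the monodromy matrix of \eqref{eq-rad} along $\gamma$, and define
\[
F_\ell(\la,m)=\tr M_\ell(\la,m)-2\cosh(\la T(m)),\qquad \la\in\mbc,\quad m\in[m_0-\delta_0,m_*).
\]
By (A), $F_\ell$ is jointly analytic, and entire in $\la$.

\begin{prop}\label{prop-finite}
For each $\la_0\in\mbc$ there is an integer $L$ with the following property. If $m\in I$, $\la\in\mcr(m)$ and $|\la-\la_0|\leq1$, then $F_\ell(\la,m)=0$ for some $\ell\leq L$.
\end{prop}

\begin{proof}
Take $\ell$ and $u$ from Proposition \ref{prop-mono}, and continue a branch of $u$ along $\gamma$. Each turn multiplies it by $e^{2\pi i(\nu_-+\nu_+)}=e^{\la T(m)}$. This number is thus an eigenvalue of $M_\ell(\la,m)$. The determinant is $1$, so the other eigenvalue is $e^{-\la T(m)}$, and $F_\ell(\la,m)=0$.

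To bound $\ell$, put $\sigma=\la T(m)/(2\pi)$ and $p=P_m(\gamma)/\dot\gamma$. The function $z(\theta)=e^{-\sigma\theta}u(\gamma(\theta))$ is $2\pi$-periodic and not identically zero, and \eqref{eq-rad} becomes
\[
\ddot z+\Big(2\sigma+\frac{\dot p}{p}\Big)\dot z+\Big(\sigma^2+\sigma\frac{\dot p}{p}+\frac{\la^2\gamma^4}{p^2}\Big)z=\ell(\ell+1)\frac{\dot\gamma^2}{P_m(\gamma)}z.
\]
The two coefficients in parentheses do not involve $\ell$. By compactness they are bounded by one constant $B$ for all $\theta\in\mbr$, $m\in I$ and $|\la-\la_0|\leq1$. Multiply by $\bar z$, integrate over a period and take real parts. Using \eqref{eq-pos}, we get
\[
c\,\ell(\ell+1)\int|z|^2\leq\int\big(-|\dot z|^2+B|\dot z||z|+B|z|^2\big)\leq\Big(\frac{B^2}{4}+B\Big)\int|z|^2.
\]
Hence $\ell(\ell+1)\leq(B^2/4+B)/c$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Let $\la_0\in\mcr(m_0)\setminus\{0\}$. We first show that no $F_\ell(\la_0,\cdot)$ vanishes identically on $(m_0-\delta_0,m_*)$. If one did, then by (A)
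\[
2\cosh(\la_0T(m))=\tr M_\ell(\la_0,m)\to\tr M_\ell(\la_0,m_*)\quad\text{as }m\to m_*.
\]
By \eqref{eq-T} and the continuity of $T$, the function $\cosh(\la_0t)$ would have a finite limit as $t\to+\infty$. But this function is unbounded if $\re\la_0\neq0$, and it is periodic and nonconstant if $\re\la_0=0$.

Being real analytic, each $F_\ell(\la_0,\cdot)$ therefore vanishes to at most finite order at $m_0$. Let $F=F_0F_1\cdots F_L$, with $L$ from Proposition \ref{prop-finite}. Then $F(\la_0,m_0)=0$, and $F(\la_0,\cdot)$ has a zero of finite order $N\geq1$ at $m_0$. Choose $\delta\in(0,\delta_0)$ and $c_1>0$ such that
\[
|F(\la_0,m)|\geq c_1|m-m_0|^N\quad\text{for }|m-m_0|<\delta,
\]
and let $C_1$ be a bound for $|\partial_\la F|$ on the compact set $\{|\la-\la_0|\leq1\}\times I$.

Suppose that $|m-m_0|<\delta$ and $\la\in\mcr(m)$. If $|\la-\la_0|\leq1$, then $F(\la,m)=0$ by Proposition \ref{prop-finite}, so
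\[
c_1|m-m_0|^N\leq|F(\la_0,m)-F(\la,m)|\leq C_1|\la-\la_0|.
\]
If $|\la-\la_0|>1$, then $|m-m_0|<\delta|\la-\la_0|^{1/N}$. In both cases \eqref{eq-holder} holds with $C=\max\{\delta,(C_1/c_1)^{1/N}\}$. Taking $\la=\la_0$ gives the uniqueness statement. \qed

\end{document}
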